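\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sse}{\subseteq}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\algA}{\mathbb{A}}
\newcommand{\algC}{\mathbb{C}}
\newcommand{\logB}{\mathbf{B}}
\newcommand{\logW}{\mathbf{W}}
\newcommand{\logN}{\mathbf{N}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\supp}{\blacksquare}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ov}{\triangle}
\newcommand{\cone}{{\boxdot}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bx}[1]{[{#1}]}
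\newcommand{\dm}[1]{\langle{#1}\rangle}
\newcommand{\nni}{\not\ni}
\newcommand{\simu}[1]{#1^{\mathrm{sim}}}

\begin{document}

\title{Neighbourhood Structures: The Limits of Normal Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kracht and Wolter showed that every classical modal logic is a fragment of a
normal polymodal logic. We ask whether a well-behaved classical logic is always
a fragment of a well-behaved normal one, and show that the answer is no,
whichever formulas are used for the translation. We construct a finitely
axiomatisable monotonic logic with one unary operator, which has the finite
model property and is decidable in polynomial space, such that every normal
logic interpreting it is undecidable, and no Kripke complete normal logic
interpreting it is recursively axiomatisable. We then identify the obstacle. A
support for a logic is a normal box whose range contains everything on which
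the other operators depend. For logics equipped with a support we give a
simulation which preserves and reflects finite axiomatisability, decidability,
the finite model property and completeness. It follows that a logic is a
fragment of a decidable normal logic if and only if it has a decidable
conservative extension with a support. This includes every classical modal
logic with decidable global consequence.
\end{abstract}

\maketitle

\section{Introduction}

A classical modal logic is only required to respect provable equivalence. Its
natural models are neighbourhood structures, in which $\Box$ is an arbitrary
operation on sets of states \cite{Seg71,Che80}. A common way to study such
structures is to turn the neighbourhoods into points of a second sort. Hansen,
Kupke and Pacuit \cite{HKP09} use this device to prove a Van Benthem theorem
for neighbourhood models. They also ask whether classical modal logic lies in
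some kind of guarded fragment, which would explain its good properties by
those of a relational formalism.

The modal version of the same device is known as simulation. If $\bx\nu$ moves
from a state to its neighbourhoods, and $\bx\ni$ and $\bx\nni$ move from a
neighbourhood to its members and non-members, then $\Box p$ is expressed by
\begin{equation}\label{eq:KW}
\dm\nu(\bx\ni p\land\bx\nni\neg p),
\qquad\text{or, in the monotonic case, by}\qquad \dm\nu\bx\ni p.
\end{equation}
Translations of this kind were given by Gasquet and Herzig \cite{GH96}. Kracht
and Wolter \cite{KW97,KW99} used them to show that every classical modal logic
is a fragment of a normal polymodal logic. The method has since been applied to
the Sahlqvist theory \cite{Han03} and the proof theory \cite{CGPT20} of
non-normal logics.

A fragment inherits decidability, completeness and the finite model property
from the logic which contains it. For a true reduction of one subject to
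another, one also wants these properties to pass in the opposite direction.
They do for Thomason's simulation of several normal boxes by one
\cite{Tho74,KW99}. Completeness and the finite model property also transfer
when polyadic normal operators are simulated by unary ones \cite{GPV03}. For
non-normal logics the question has, to our knowledge, not been settled, either
for the translations \eqref{eq:KW} or for any other. So we ask: can non-normal
modal logics be simulated by normal ones without losing their good properties?

We prove the following.
\begin{enumerate}[(1)]
\item No such simulation exists. There is a finitely axiomatisable monotonic
unimodal logic, with the finite model property and in \textsc{PSpace}, which is
not interpretable in any decidable normal logic, nor in any recursively
axiomatisable Kripke complete one (Theorem~\ref{thm:main}). In particular, the
Kracht--Wolter simulations preserve none of the three properties.
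\item Such a simulation does exist for logics equipped with a \emph{support},
that is, a normal box $\supp$ satisfying
$\supp(p\lra q)\ra(\Box p\lra\Box q)$. It preserves and reflects the three
properties, as well as finite axiomatisability (Theorem~\ref{thm:transfer}).
\item A logic is interpretable in a decidable normal logic exactly when it has
a decidable conservative extension by a support (Theorem~\ref{thm:char}).
Moreover, there is a simulation of all classical modal logics which turns the
\emph{global} versions of the three properties into the ordinary ones
(Corollary~\ref{cor:global}).
\end{enumerate}

Section~\ref{sec:prelim} fixes terminology and reduces arbitrary signatures to
a single unary operator. Section~\ref{sec:negative} contains the proof of (1),
and section~\ref{sec:positive} the proofs of (2) and (3). These two sections can
be read independently. Apart from the undecidability theory of counter machines,
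we only use textbook facts on normal modal logic \cite{BdRV01,CZ97}.

\section{Preliminaries and notation}\label{sec:prelim}

Our results concern all extensions of classical modal logic, including
incomplete ones. We therefore work with algebras, and treat frames as a special
case.

\subsection{Logics, algebras and frames}

A \emph{signature} is a finite set of operators of finite arity; constants are
allowed. Formulas are built from variables using $\bot,\neg,\land$ and the
operators. A \emph{logic} is a set of formulas which contains the tautologies
and is closed under modus ponens, substitution and replacement of equivalents.
We write $L\oplus\Gamma$ for the least logic containing $L\cup\Gamma$. A logic
is \emph{finitely axiomatisable} if it is the least logic containing some finite
set. A formula $\varphi$ is \emph{$L$-consistent} if $\neg\varphi\notin L$.

An \emph{algebra} is a Boolean algebra with an arbitrary operation for each
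operator. It is an \emph{$L$-algebra} if it validates $L$, and every logic is
determined by its algebras. A logic is \emph{monotonic} if in its algebras all
operators preserve the order. It is \emph{normal} if every operator is a
constant or a \emph{normal box}, i.e., a unary operation preserving finite
meets. Constants are only a convenience here, since a constant $\delta$ is
interdefinable with the normal box $p\mapsto\delta\lor p$. A logic is
\emph{unimodal} if its only operator is a unary $\Box$. The unimodal logics are
the classical modal logics of the introduction.

A \emph{neighbourhood frame} $\tup{S,\nu}$, where
$\nu\colon S\to\mathcal P(\mathcal P(S))$, is identified with the algebra on
$\mathcal P(S)$ given by $\Box X=\{w\mid X\in\nu(w)\}$. A logic has the
\emph{finite model property} if it is determined by its finite algebras. It is
\emph{$\mathcal C$-complete} if it is determined by those of its algebras which
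are complete as Boolean algebras (cf.~\cite{Lit04}). Kripke completeness,
neighbourhood completeness and the finite model property each imply
$\mathcal C$-completeness.

\subsection{Interpretations}

\begin{defi}
A \emph{translation} $\tau$ from one signature to another consists of a
variable-free formula $\delta$, and a formula $\theta_O(p_1,\dots,p_n)$ for each
$n$-ary operator $O$ of the first signature. We put $\tau\bot=\bot$ and
\[
\tau p=\delta\land p,\quad
\tau\neg\varphi=\delta\land\neg\tau\varphi,\quad
\tau(\varphi\land\psi)=\tau\varphi\land\tau\psi,\quad
\tau O(\bar\varphi)=\delta\land\theta_O(\tau\bar\varphi).
\]
It \emph{interprets $L$ in $\Lambda$} if for all $\varphi$ we have
$\varphi\in L$ iff $\delta\ra\tau\varphi\in\Lambda$. A \emph{simulation} of a
class of logics assigns to each of them a normal logic in which it is
interpretable. The translation may depend on the logic.
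\end{defi}

The translations \eqref{eq:KW} have $\delta=\top$, while Thomason's has a proper
domain formula; see \cite{Dvo26} for further examples. Given an algebra $\algC$
of the second signature, let $\algC^\tau$ be the Boolean algebra of elements
below $\delta$, with the operations $\delta\land\theta_O$. The value of
$\tau\varphi$ in $\algC$ under a valuation $v$ is the value of $\varphi$ in
$\algC^\tau$ under $p\mapsto\delta\land v(p)$. Thus $\tau$ interprets $L$ in
$\Lambda$ iff $L$ is the logic of the algebras $\algC^\tau$, where $\algC$
ranges over $\Lambda$-algebras. It follows that interpretations compose.

\subsection{Supports}

In \cite{HKP09}, a set $B$ is called a base set for $\nu(w)$ if membership of
$X$ in $\nu(w)$ depends only on $X\cap B$. A support is a box which ranges over
a base set.

\begin{defi}
A formula $\supp p$ in one variable is a \emph{support} for $\Lambda$ if it
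defines a normal box in all $\Lambda$-algebras and, for every operator $O$,
\[
\textstyle\supp\bigwedge_i(p_i\lra q_i)\ra(O(\bar p)\lra O(\bar q))\ \in\ \Lambda .
\]
\end{defi}

Every normal logic has a support, namely the conjunction of its boxes. So does
every logic with a universal modality. We write $\supp^{\le d}\varphi$ for
$\bigwedge_{0\le i\le d}\supp^i\varphi$.

\begin{lem}\label{lem:local}
If $\supp$ is a support for $\Lambda$ and operators are nested at most $d$ deep
in $\theta(\bar p)$, then
$\supp^{\le d}\bigwedge_i(p_i\lra q_i)\ra(\theta(\bar p)\lra\theta(\bar q))\in\Lambda$.
\end{lem}
\begin{proof}
By induction on $\theta$. In the case of an operator, use that
$\supp^{\le d+1}\varphi$ implies $\supp\supp^{\le d}\varphi$.
\end{proof}

\subsection{Reduction to a single operator}

The next construction adapts Thomason's idea \cite{Tho74} to operators which
need not be normal.

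\begin{prop}\label{prop:flat}
Every logic $L$ is interpretable in a unimodal logic $L^\flat$ which inherits
from $L$ each of the following: monotonicity, decidability, the finite model
property, finite axiomatisability, and having a support.
\end{prop}

\begin{proof}
We may assume that $L$ is consistent and, after adding dummy arguments, that
its operators $O_1,\dots,O_k$ all have the same arity $n\ge1$. Let $m=k+n+1$.
For an algebra $\algA$, let $\algA^\flat$ be the Boolean algebra of tuples
$c=(c_0,\dots,c_m)$ over $\algA$, with
\begin{align*}
(\Box c)_0&=1, &
(\Box c)_{i+1}&=c_i\lor\big(c_{i+1}\land O_i(c_{k+2},\dots,c_m)\big) &&(1\le i\le k),\\
(\Box c)_1&=c_0\lor c_m, &
(\Box c)_{i+1}&=c_i &&(k<i<m).
\end{align*}
Let $L^\flat$ be the logic of all $\algA^\flat$ with $\algA$ an $L$-algebra. It
is monotonic if $L$ is. The coordinates of a unimodal formula $\chi$ in
$\algA^\flat$ are given by $m+1$ formulas, computable from $\chi$ and
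independent of $\algA$, and $\chi\in L^\flat$ iff all of them are in $L$. So
decidability and the finite model property are inherited.

The formula $s_i=\Box^{i+1}\bot\land\neg\Box^i\bot$ defines the tuple with $1$ in
coordinate $i$ and $0$ elsewhere. Write $i^+=i+1$ for $1\le i<m$, and $m^+=1$.
The formulas
\[
\rho(p)=\bigvee_{i=1}^m\big(s_{i^+}\land\Box(s_i\land p)\big)
\qquad\text{and}\qquad
\eta(p)=s_1\land\Box(s_0\land p)
\]
send $c$ to $(0,c_m,c_1,\dots,c_{m-1})$ and to $(0,c_0,0,\dots,0)$,
respectively. Hence $h_0(p)=\rho^{m-1}\eta(p)$ and
$h_i(p)=\rho^{m-i}(s_i\land p)$, for $1\le i\le m$, move the respective
coordinate to position $m$. Define $\tau$ by $\delta=s_m$ and
\[
\theta_i(p_1,\dots,p_n)=\rho^{m-i-1}\Big(s_{i+1}\land
\Box\big(s_{i+1}\lor\textstyle\bigvee_{l=1}^n\rho^{k+1+l}(s_m\land p_l)\big)\Big).
\]
Then $(\algA^\flat)^\tau\cong\algA$, so $\tau$ interprets $L$ in $L^\flat$. If
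$\supp$ is a support for $L$, consider the map $c\mapsto(1,b,\dots,b)$ with
$b=\bigwedge_i(c_i\land\supp c_i)$. It is definable from $\rho$, the $h_i$ and
the $\theta_i$, and it is a support for $L^\flat$.

Finally, let a finite set $\Gamma$ axiomatise $L$. The following statements
amount to finitely many equations, all true in $\algA^\flat$ for every
$L$-algebra $\algA$:
\begin{enumerate}[(a)]
\item $s_0,\dots,s_m$ are pairwise disjoint and have join $1$;
\item on the Boolean algebra below $\neg s_0$, the map $\rho$ is an automorphism
with $\rho^m=\mathrm{id}$ and $\rho(s_i)=s_{i^+}$;
\item $\eta$ is a Boolean homomorphism into the Boolean algebra below $s_1$;
\item $\Box p=s_0\lor\eta(p)\lor\rho(p)\lor\bigvee_{i=1}^k
\big(p\land\rho^{i+1}(s_m\land\theta_i(h_{k+2}(p),\dots,h_m(p)))\big)$;
\item $\delta\le\tau\varphi$ for all $\varphi\in\Gamma$.
\end{enumerate}
Suppose $\algC$ satisfies (a)--(e). Then $\algC^\tau$ is an $L$-algebra, and
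$h=(h_0,\dots,h_m)\colon\algC\to(\algC^\tau)^\flat$ is a Boolean homomorphism.
Taking the meet of (d) with each $s_i$ shows that $h$ preserves $\Box$. By (d)
again, $c\mapsto s_0\land c$ is a homomorphism onto an algebra in which $\Box$ is
constantly the top element. All such algebras validate $L^\flat$, because the
nontrivial ones satisfy the same equations, and one of them is the image of an
$\algA^\flat$ under projection to coordinate $0$. The two homomorphisms are
jointly injective, so $\algC$ validates $L^\flat$. Thus (a)--(e) axiomatise
$L^\flat$.
\end{proof}

\section{A logic without good normal simulations}\label{sec:negative}

We now construct the counterexample. We first define a logic with three
operators and prove that it has the finite model property. We then show that any
support for it can be used to follow the run of a counter machine.
Proposition~\ref{prop:flat} takes care of the number of operators.

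\subsection{The logic \texorpdfstring{$\logW$}{W}}

Recall that $\GL$ is the normal logic of L\"ob's axiom
$\Box(\Box p\ra p)\ra\Box p$, and that it is determined by the finite strict
partial orders \cite{Seg71}. Let $\logB$ extend $\GL$ with a unary operator
$\nx$ and the axioms
\[
\nx\neg p\lra\neg\nx p,\qquad
\nx(p\land q)\lra\nx p\land\nx q,\qquad
\nx\Box p\lra\Box\nx p .
\]
We abbreviate $\cone\varphi=\varphi\land\Box\varphi$ and
$\D\varphi=\Diamond\nx\varphi$.

A \emph{cylinder} is a finite disjoint union of Kripke frames of the form
$H\times\mathbb Z_N$, where $\tup{H,<}$ is a finite strict partial order. Here
$\Box$ refers to the \emph{successors} $(h',i)$ of $(h,i)$, where $h<h'$, and
$\nx$ refers to its \emph{shift} $(h,i+1)$.

\begin{lem}\label{lem:cyl}
$\logB$ is the logic of cylinders. In a cylinder, $X\sse\D X$ implies
$X=\emptyset$.
\end{lem}
\begin{proof}
Soundness is clear. Let $\alpha\notin\logB$. Pushing $\nx$ inwards, we may
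assume that $\alpha$ is built from formulas $\nx^ip$, with $i<N$, by Boolean
connectives and $\Box$. With the $\nx^ip$ read as distinct variables, $\alpha$ is
not in $\GL$, so it fails at a point $h$ of a model on a finite strict partial
order $H$. Make $p$ true at $(h',i)\in H\times\mathbb Z_N$ iff $\nx^ip$ is true
at $h'$. Then $\alpha$ fails at $(h,0)$. For the second claim, a nonempty
$X\sse\D X$ would yield an infinite ascending chain in some $H$.
\end{proof}

\begin{defi}
The logic $\logW$ extends $\logB$ with a binary operator $\ov$ and the axioms
\begin{enumerate}[(W1)]
\item $\ov(p\land p',q\land q')\ra\ov(p,q)$,
\item $p\ra\ov(p,\neg\D p)$,
\item $\neg\ov(p,\neg p)$.
\end{enumerate}
\end{defi}

One may read $\ov(p,q)$ as saying that $p$ and $q$ overlap. Then (W2) expresses
the second claim of Lemma~\ref{lem:cyl}. However, the axioms do not say that
$\ov(p,q)$ depends only on $p\land q$, and so they do not provide a universal
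modality. This is what keeps $\logW$ decidable.

\subsection{The finite model property}

\begin{prop}\label{prop:fmp}
$\logW$ is conservative over $\logB$, has the finite model property, and is
decidable in polynomial space, even when formulas are given as circuits.
\end{prop}

\begin{proof}
On a cylinder with carrier $S$, put $\ov_0(X,Y)=X$ if $\D X\cup Y=S$, and
$\ov_0(X,Y)=\emptyset$ otherwise. This operation satisfies (W1) and (W2), and it
satisfies (W3) by Lemma~\ref{lem:cyl}. Conservativity follows.

Now fix a formula $\varphi$. List its subformulas of the form
$\ov(\beta_k,\beta_k')$, $k=1,\dots,n$, so that each comes after its own
subformulas, and take fresh variables $y_1,\dots,y_n$. We define $\ov$-free
formulas $\xi_1,\dots,\xi_n$ in turn. For a subformula $\psi$ of $\varphi$, let
$\psi^\circ$ be the result of replacing each outermost $\ov(\beta_i,\beta_i')$
by $\xi_i$. The formulas $\alpha_k=\beta_k^\circ$ and
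$\alpha_k'=(\beta_k')^\circ$ involve only $\xi_i$ with $i<k$. Write
$i\sqsubseteq k$ if $\alpha_i\ra\alpha_k$ and $\alpha_i'\ra\alpha_k'$ are in
$\logB$. Call $k$ \emph{null} if $\neg(\alpha_k\land\alpha_k')\in\logB$. Let
$\lambda_k=\alpha_k$ if $\D\alpha_k\lor\alpha_k'\in\logB$, and $\lambda_k=\bot$
otherwise. Put
\[
\mathit{lo}_k=\lambda_k\lor\bigvee_{i<k,\ i\sqsubseteq k}\xi_i,\qquad
\mathit{up}_k=\begin{cases}\bot&\text{if $k$ is null,}\\
\bigwedge_{j<k,\ k\sqsubseteq j}\xi_j&\text{otherwise,}\end{cases}\qquad
\xi_k=\mathit{lo}_k\lor(y_k\land\mathit{up}_k).
\]

We claim that $\logB$ contains
\begin{equation}\label{eq:inv}
\xi_i\ra\xi_j\ \text{ if }i\sqsubseteq j,\qquad\quad
\lambda_j\ra\xi_j,\qquad\quad
\neg\xi_j\ \text{ if $j$ is null.}
\end{equation}
Note first that if $i\sqsubseteq j$, then $\lambda_i\ra\lambda_j\in\logB$, and
$i$ is null whenever $j$ is. Also $\neg\lambda_j\in\logB$ for null $j$: if
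$\D\alpha_j\lor\alpha_j'\in\logB$, then $\alpha_j\ra\D\alpha_j\in\logB$, so
$\neg\alpha_j\in\logB$ by Lemma~\ref{lem:cyl}. Assume \eqref{eq:inv} for indices
below $k$. If $k$ is null, all disjuncts of $\mathit{lo}_k$ are refutable.
Otherwise, each of them implies every $\xi_j$ with $j<k$ and $k\sqsubseteq j$. In
both cases $\mathit{lo}_k$ implies $\mathit{up}_k$. So $\xi_k$ lies between
$\mathit{lo}_k$ and $\mathit{up}_k$, which gives \eqref{eq:inv} for indices up to
$k$.

Suppose that $\varphi^\circ\in\logB$. Substitute $\ov(\beta_k,\beta_k')$ for
each $y_k$. We show by induction that $\xi_k$ becomes $\logW$-equivalent to
$\ov(\beta_k,\beta_k')$. By the induction hypothesis, $\alpha_i$ and $\alpha_i'$
become equivalent to $\beta_i$ and $\beta_i'$ for $i\le k$. After the
substitution, therefore, $\mathit{lo}_k$ implies $\ov(\beta_k,\beta_k')$ by (W1)
and (W2), and the latter implies $\mathit{up}_k$ by (W1) and (W3). This
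completes the induction, and we conclude that $\varphi\in\logW$.

Suppose that $\varphi^\circ\notin\logB$. Taking a disjoint union, we find a
model on a cylinder which refutes $\varphi^\circ$, and also refutes each of the
formulas
\[
\alpha_i\ra\alpha_k,\qquad\alpha_i'\ra\alpha_k',\qquad
\D\alpha_k\lor\alpha_k',\qquad\neg(\alpha_k\land\alpha_k')
\]
that is not in $\logB$. Writing $\ext\cdot$ for truth sets in this model, define
\[
\ov(X,Y)=\ov_0(X,Y)\cup
\bigcup\{\ext{\xi_i}\mid\ext{\alpha_i}\sse X,\ \ext{\alpha_i'}\sse Y\}.
\]
Then (W1) and (W2) hold. So does (W3), because for disjoint $X$ and $Y$ only null
indices contribute to the union. By the choice of the model and \eqref{eq:inv},
\[
\ov(\ext{\alpha_k},\ext{\alpha_k'})
=\ext{\lambda_k}\cup\textstyle\bigcup_{i\sqsubseteq k}\ext{\xi_i}=\ext{\xi_k}.
\]
By induction, every subformula $\psi$ of $\varphi$ has the value
$\ext{\psi^\circ}$. So $\varphi$ fails in a finite $\logW$-algebra.

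We have shown that $\varphi\in\logW$ iff $\varphi^\circ\in\logB$. As circuits,
all the formulas above have polynomial size, and this remains true when $\nx$ is
pushed inwards. So $\varphi\in\logW$ is decided by polynomially many queries to
$\GL$. The usual tableau procedure for $\GL$ uses space polynomial in the number
of distinct subformulas.
\end{proof}

\subsection{Counter machines}

A \emph{machine} $\M$ has two counters, initially zero, and finitely many states.
These include an initial state and two final states $\mathit{acc}$ and
$\mathit{rej}$. Each non-final state has one instruction, of one of the forms
\begin{enumerate}[(i)]
\item increment counter $i$ and go to $q'$;
\item if counter $i$ is zero go to $q'$, and otherwise decrement it and go to $q''$.
\end{enumerate}
Such machines simulate Turing machines \cite{Min67}. Hence no decidable set
contains all accepting machines and no rejecting ones, and the set of machines
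which do not accept is not recursively enumerable.

We use a variable for each state, and four variables
$r_1^+,r_1^-,r_2^+,r_2^-$ called \emph{registers}. As in \cite{HK15}, a counter
is represented by recording its increments and decrements separately. A register
stores the number $n$ by agreeing with $\Box^n\bot$. For a set $U$ of registers,
let
\[
\mathit{Up}(U)=\cone\Big(\bigwedge_{r\in U}(\nx r\lra\Box r)\land
\bigwedge_{r\notin U}(\nx r\lra r)\Big),
\qquad Z_i=\cone(r_i^+\lra r_i^-).
\]
According to the form of the instruction at $q$, let $\mathit{Step}_q$ be
\begin{enumerate}[(i)]
\item $\D q'\land\mathit{Up}(\{r_i^+\})$, or
\item $\big(Z_i\ra\D q'\land\mathit{Up}(\emptyset)\big)\land
\big(\neg Z_i\ra\D q''\land\mathit{Up}(\{r_i^-\})\big)$.
\end{enumerate}
The program of $\M$ is described by
\[
\alpha_\M=\neg\mathit{rej}\land\bigwedge_{q\text{ non-final}}
\big(q\ra\neg r_1^-\land\neg r_2^-\land\mathit{Step}_q\big).
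\]
Let $q_t$ be the state of $\M$ at time $t$, and let $n_t(r_i^+)$ and
$n_t(r_i^-)$ count the increments and decrements of counter $i$ before time $t$.
The configuration at time $t$ is described by
\[
\kappa_t=q_t\land\cone\bigwedge_r(r\lra\Box^{n_t(r)}\bot).
\]
If the run has ended before time $t$, we put $\kappa_t=\bot$. The idea behind
item (2) below, that a halting computation gives a unifier, comes from work on
admissibility and unification \cite{Cha92,WZ08}.

\begin{lem}\label{lem:machine}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $\M$ does not accept, then
$\kappa_t\land\alpha_\M\ra\D\kappa_{t+1}\in\logB$ for all $t$.
\item If $\M$ accepts, then there is a substitution $\sigma$ such that
$\sigma\alpha_\M\in\logB$ and $\sigma\kappa_0$ is $\logB$-consistent.
\end{enumerate}
\end{lem}

\begin{proof}
We argue in models on cylinders. The \emph{rank} of a point $w$ is the largest
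$n$ such that $\Diamond^n\top$ holds at $w$. So $\Box^n\bot$ holds exactly at the
points of rank below $n$. The \emph{cone} of $w$ consists of $w$ and its
successors, and it contains points of every rank up to that of $w$. Suppose that
\begin{itemize}
\item[$(*)$] every register $r$ agrees with $\Box^{n_t(r)}\bot$ on the cone of
$w$, and the rank of $w$ is at least $n_t(r_1^-)$ and $n_t(r_2^-)$.
\end{itemize}
By transitivity, $\Box r$ then agrees with $\Box^{n_t(r)+1}\bot$ on the cone.
Moreover, $Z_i$ holds at $w$ iff counter $i$ is zero at time $t$. Indeed, if
$n_t(r_i^+)>n_t(r_i^-)$, then a point of rank $n_t(r_i^-)$ in the cone satisfies
$r_i^+\land\neg r_i^-$.

(1) Let $\kappa_t\land\alpha_\M$ hold at $w$. Then $q_t$ is non-final, and $(*)$
holds. By $\mathit{Step}_{q_t}$, each $\nx r$ agrees with
$\Box^{n_{t+1}(r)}\bot$ on the cone of $w$, and some successor $v$ of $w$
satisfies $\nx q_{t+1}$. The cone of $v$ is contained in that of $w$, and the
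shift is an automorphism of the frame. So the shift of $v$ satisfies
$\kappa_{t+1}$.

(2) Let $\M$ accept at time $T$. For a new variable $z$, put
$\mu_k=\nx^kz\land\bigwedge_{i<k}\neg\nx^iz$. These formulas exclude each other,
and $\mu_{k+1}$ implies $\nx\mu_k$. For states $q$ and registers $r$, define
\[
\sigma q=\bigvee_{t\le T,\ q_t=q}\big(\Diamond^{2T-t}\top\land\cone\mu_{T-t}\big),
\qquad
\sigma r=\bigvee_{t\le T}\big(\mu_{T-t}\land\Box^{n_t(r)}\bot\big).
\]
Take any model, and give the states and registers the values of these formulas.
Then $\mathit{rej}$ is false everywhere. If a non-final $q$ holds at $w$, then
$w$ satisfies the disjunct for some $t<T$ with $q_t=q$. Both $\mu_{T-t}$ and
$\nx\mu_{T-t-1}$ hold on the cone of $w$, and $w$ has rank at least $T$. So
$(*)$ holds, and each $\nx r$ agrees with $\Box^{n_{t+1}(r)}\bot$ on the cone.
Furthermore, $w$ has a successor of rank at least $2T-t-1$, whose shift satisfies
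$q_{t+1}$. Hence $\neg r_1^-\land\neg r_2^-\land\mathit{Step}_q$ holds at $w$.
This shows that $\sigma\alpha_\M\in\logB$.

Finally, $\sigma\kappa_0$ follows from $\Diamond^{2T}\top\land\cone\mu_T$. This
formula is satisfied in $H\times\mathbb Z_{T+1}$ when $H$ is a chain of $2T+1$
points and $z$ is true exactly on $H\times\{T\}$.
\end{proof}

\subsection{Non-simulation theorem}

\begin{thm}\label{thm:main}
The unimodal logic $\logW^\flat$ is monotonic and finitely axiomatisable, has the
finite model property, and is decidable in polynomial space. Suppose that it is
interpretable in a normal logic $\Lambda$ or, more generally, in a logic
$\Lambda$ with a support. Then:
\begin{enumerate}[\upshape(1)]
\item $\Lambda$ is undecidable;
\item if $\Lambda$ is $\mathcal C$-complete, then it is not recursively enumerable.
\end{enumerate}
\end{thm}

\begin{proof}
The first sentence follows from Propositions~\ref{prop:flat} and~\ref{prop:fmp}.
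For the space bound, note that the coordinates of a formula in $\algA^\flat$ are
given by circuits of linear size.

Composing interpretations, we obtain an interpretation $\tau$ of $\logW$ in
$\Lambda$. Let $\supp$ be a support for $\Lambda$, and let $d$ be the nesting
depth of operators in $\theta_\ov$. From a machine $\M$ we compute the formula
\[
\psi_\M=\tau\kappa_0\land\supp^{\le d}(\delta\ra\tau\alpha_\M).
\]

\emph{Claim 1: If $\M$ accepts, then $\psi_\M$ is $\Lambda$-consistent.}
Take $\sigma$ from Lemma~\ref{lem:machine}(2). By conservativity,
$\sigma\kappa_0$ is $\logW$-consistent. So it is nonzero under some valuation in
$\algC^\tau$, for some $\Lambda$-algebra $\algC$. Now give each variable $p$ the
value of $\sigma p$. Then $\tau\kappa_0$ is nonzero and $\tau\alpha_\M$ has value
$\delta$. Since $\supp1=1$, the value of $\psi_\M$ is nonzero.

\emph{Claim 2: Let $\algC$ be a $\Lambda$-algebra. If $\M$ rejects, or if $\M$
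runs forever and $\algC$ is complete, then $\psi_\M$ has value $0$ under every
valuation in $\algC$.}
We compute in the $\logW$-algebra $\algC^\tau$, identifying formulas with their
values. In both cases the join $x=\bigvee_t\kappa_t$ exists. Meets distribute
over existing joins in a Boolean algebra, and $\D$ is monotonic. So
Lemma~\ref{lem:machine}(1) gives $x\land\alpha_\M\le\D x$. With $y=\neg\D x$,
this says that $y\land\alpha_\M\le\neg x$. By (W1)--(W3),
\[
\kappa_0\le x\le\ov(x,y)
\qquad\text{and}\qquad
\ov(x,y\land\alpha_\M)\le\ov(x,\neg x)=0 .
\]
In $\algC$, the element $\delta\ra\alpha_\M$ lies below
$y\lra(y\land\alpha_\M)$. Put $e=\supp^{\le d}(\delta\ra\alpha_\M)$. By
Lemma~\ref{lem:local},
\[
e\land\kappa_0\ \le\ e\land\ov(x,y)\ =\ e\land\ov(x,y\land\alpha_\M)\ =\ 0,
\]
which proves the claim.

The set of machines $\M$ for which $\psi_\M$ is $\Lambda$-consistent thus
contains all accepting machines and no rejecting ones. This gives (1). If
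$\Lambda$ is $\mathcal C$-complete, then $\neg\psi_\M\in\Lambda$ iff $\M$ does
not accept. This gives (2).
\end{proof}

\begin{cor}\label{cor:nosim}
No simulation of the monotonic unimodal logics preserves decidability. If such a
simulation sends finitely axiomatisable logics to recursively enumerable ones,
then it sends some logic with the finite model property to a logic which is not
Kripke complete, and not even $\mathcal C$-complete.\qed
\end{cor}

The Kracht--Wolter simulations send $L$ to the normal logic axiomatised by the
translations of the theorems of $L$, so both parts of the corollary apply to
them.

\begin{rem}
It does not help to allow infinitely many boxes in $\Lambda$, since a translation
uses only finitely many. Nor does it help to allow extra variables as parameters
in $\delta$ and the $\theta_O$, since these can be regarded as constants.
\end{rem}

\begin{rem}\label{rem:guarded}
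Let $\mathbf K$ be any class of neighbourhood frames whose logic is
$\logW^\flat$. By Theorem~\ref{thm:main}(2), the logic of $\mathbf K$ with the
universal modality is not recursively enumerable. So the decidability of
$\logW^\flat$ cannot be explained by defining a class of its frames in a
decidable formalism which contains the standard translations of \cite{HKP09} and
is closed under Boolean connectives and quantification over all states.
\end{rem}

\section{Simulating logics with a support}\label{sec:positive}

The proof of Theorem~\ref{thm:main} uses only one feature of normal logics,
namely that they have a support. We now show that this is the only obstacle.

A \emph{supported logic} is a logic with two unary operators $\Box$ and $\supp$
for which $\supp$ is a support. A \emph{general frame} $\tup{S,R,A,\Box}$
consists of a relation $R$ on $S$, a field of sets $A\sse\mathcal P(S)$ closed
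under $\supp X=\{w\mid R[w]\sse X\}$, and an operation $\Box$ on $A$ such that
membership of $w$ in $\Box X$ depends only on $X\cap R[w]$. By the
J\'onsson--Tarski representation of $\supp$, every algebra for a supported logic
is isomorphic to one of this form. When $A=\mathcal P(S)$ we speak of a
\emph{frame}. A frame is thus a neighbourhood frame with a chosen base set $R[w]$
for each $\nu(w)$. A supported logic is \emph{complete} if it is determined by
its frames.

\subsection{The simulation}

The translation \eqref{eq:KW} adds expressive power. For example,
$\neg\dm\nu\bx\ni p$ says that no subset of $p$ is a neighbourhood, which is a
statement about all values of $\Box$ on an interval. We neutralise such formulas
by adding dummy neighbourhoods. A point of the second sort will carry a pair
$(P,Q)$ of sets of members and non-members, with $P\cup Q=R[w]$. Disjoint pairs
represent real neighbourhoods. Overlapping pairs never affect the translation of
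$\Box$, and we include all of them.

The target signature has a constant $\delta$, which marks the states, and four
boxes. The box $\bx\sim$ ranges over a state together with its own pairs. The
boxes $\bx\ni$ and $\bx\nni$ range over $P$ and $Q$. The box $\bx\sse$ passes to
larger pairs, and serves to keep the number of axioms finite. We abbreviate
$\bx sp=\bx\ni p\land\bx\nni p$.

\begin{defi}
$\logN$ is the least normal logic containing the following formulas:
\begin{enumerate}[(N1)]
\item the $\mathbf{S5}$ axioms for $\bx\sim$,\quad $\dm\sim\delta$,\quad
$\delta\land p\ra\bx\sim(\delta\ra p)$;
\item $\bx s\delta$,\quad $\bx sp\ra\bx\sim\bx sp$,\quad
$\delta\ra(\bx\ni p\lra\bx\nni p)$;
\item $\dm\sse p\ra\neg\delta\land\dm\sim(\neg\delta\land p)$,\quad
$\dm\sse\bx\ni p\ra\bx\ni p$,\quad $\dm\sse\bx\nni p\ra\bx\nni p$;
\item $\bx s(p\lor q)\land\dm s(p\land q)\ra
\dm\sim(\neg\delta\land\bx\ni p\land\bx\nni q)$;
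\item $\neg\delta\land\bx\ni p\land\bx\nni q\land\dm s(p\land r)\ra
\dm\sse(\bx\ni p\land\bx\nni q\land\dm\ni r)$, and the same formula with $\ni$
and $\nni$ interchanged.
\end{enumerate}
Let $\tau$ be the translation with domain $\delta$ and
\[
\theta_\supp(p)=\bx sp,\qquad
\theta_\Box(p)=\dm\sim(\neg\delta\land\bx\ni p\land\bx\nni\neg p).
\]
For a supported logic $L$, we put
$\simu L=\logN\oplus\{\delta\ra\tau\varphi\mid\varphi\in L\}$.
\end{defi}

By (N2), $\supp$ is a support in $\algC^\tau$ for every $\logN$-algebra $\algC$.
The $\simu L$-algebras are those $\logN$-algebras $\algC$ for which $\algC^\tau$
is an $L$-algebra.

\begin{thm}\label{thm:transfer}
For every supported logic $L$, the translation $\tau$ interprets $L$ in
$\simu L$. Moreover:
\begin{enumerate}[\upshape(1)]
\item $L$ is finitely axiomatisable iff $\simu L$ is;
\item $L$ is decidable iff $\simu L$ is;
\item $L$ has the finite model property iff $\simu L$ has;
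\item $L$ is complete iff $\simu L$ is Kripke complete.
\end{enumerate}
\end{thm}

The proof rests on a reduction in the opposite direction. It has to deal with
arbitrary formulas of the target language, whose variables also take values on
the second sort.

\subsection{Charts}

Fix a formula $\chi$ of the target language. Let $\Sigma$ consist of $\delta$ and
the subformulas of $\chi$, and let $d$ be the nesting depth of $\bx\ni$ and
$\bx\nni$ in $\chi$. In the manner of a filtration, we describe each $\sim$-class
by a finite amount of data.

A \emph{type} is a subset of $\Sigma$. A \emph{profile} is a triple $(t,I,J)$,
where $t$ is a type and $I,J$ are sets of types. Write $t\rightsquigarrow t'$ if
$\bx\sse\psi\in t$ always implies $\psi\in t'$. Write
$(t,I,J)\rightsquigarrow(t',I',J')$ if in addition $I\sse I'$ and $J\sse J'$.

\begin{defi}
A \emph{pattern} $(U,G)$ consists of a set $U$ of types and a set $G$ of profiles
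such that:
\begin{enumerate}[(P1)]
\item $I\cup J=U$ for all $(t,I,J)\in G$;
\item if $I\cup J=U$ and $I\cap J\ne\emptyset$, then $(t,I,J)\in G$ for some $t$;
\item for all $c\in U$, every $(t,I,J)\in G$ has $\rightsquigarrow$-successors in
$G$ of the forms $(t',I\cup\{c\},J)$ and $(t'',I,J\cup\{c\})$.
\end{enumerate}
We put $F(G)=\{I\sse U\mid(t,I,U\setminus I)\in G\text{ for some }t\}$.

A \emph{chart} $(t_0,U,G)$ consists of a type $t_0$ and a pattern $(U,G)$ such
that, with $G_0=G\cup\{(t_0,U,U)\}$, the following hold for formulas in $\Sigma$
and all $g=(t,I,J)\in G_0$:
\begin{enumerate}[(C1)]
\item membership in $t$ respects the Boolean connectives; $\delta\in t_0$; and
$\delta\notin t$ if $g\in G$;
\item $\bx\ni\psi\in t$ iff $\psi$ lies in all types in $I$, and
$\bx\nni\psi\in t$ iff $\psi$ lies in all types in $J$;
\item $\bx\sim\psi\in t$ iff $\psi\in t'$ for all $(t',I',J')\in G_0$;
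\item $\bx\sse\psi\in t_0$; and if $g\in G$, then $\bx\sse\psi\in t$ iff
$\psi\in t'$ whenever $g\rightsquigarrow(t',I',J')\in G$.
\end{enumerate}
\end{defi}

Take a variable $x_\psi$ for each $\psi\in\Sigma$. For a type $c$ and a set $I$
of types, let
$x_c=\bigwedge_{\psi\in c}x_\psi\land\bigwedge_{\psi\in\Sigma\setminus c}\neg x_\psi$
and $x_I=\bigvee_{c\in I}x_c$. The \emph{description} of a chart $(t_0,U,G)$ is
\[
x_{t_0}\land\supp x_U\land\bigwedge_{c\in U}\neg\supp\neg x_c\land
\bigwedge_{I\in F(G)}\Box x_I\land
\bigwedge_{I\sse U,\ I\notin F(G)}\neg\Box x_I .
\]
Let $\mathit{Ch}$ be the disjunction of the descriptions of all charts, and put
\[
\chi^*=x_\chi\land\supp^{\le d}\mathit{Ch}.
\]
This formula is computable from $\chi$ and does not depend on any logic $L$.

\begin{lem}\label{lem:down}
If $\delta\land\chi$ is satisfiable in an $\logN$-algebra $\algC$, then $\chi^*$
is satisfiable in $\algC^\tau$.
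\end{lem}

\begin{proof}
Take a valuation in $\algC$ under which $\delta\land\chi$ is nonzero, and give
$x_\psi$ the value of $\delta\land\psi$. It suffices to show that $\mathit{Ch}$
has the top value $\delta$ in $\algC^\tau$. We work in the Kripke model on the
ultrafilters of $\algC$, in which all instances of the axioms are true.

The axioms (N1)--(N3) are Sahlqvist, and so this model has the following
properties. The relation $\sim$ is an equivalence, and each class has exactly one
$\delta$-point. All points of a class have the same $s$-successors, and these are
$\delta$-points. At a $\delta$-point, the $\ni$- and $\nni$-successors coincide.
A $\sse$-step connects two non-$\delta$-points of the same class, and can only
enlarge the sets of $\ni$- and $\nni$-successors.

The type of a point is the set of formulas in $\Sigma$ that it satisfies. Its
profile consists of its type and the sets of types of its $\ni$- and
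$\nni$-successors. Let $w$ be a $\delta$-point of type $t_0$. Let $U$ be the set
of types of its $s$-successors, and $G$ the set of profiles of the
non-$\delta$-points in its class. We claim that $(t_0,U,G)$ is a chart.

Conditions (P1) and (C1)--(C3) are immediate. Condition (C4) holds because every
$\sse$-step induces a $\rightsquigarrow$-step between profiles. For (P3), apply
(N5) with $p=x_{I\cup\{c\}}$, $q=x_J$ and $r=x_c$ at a point with profile
$(t,I,J)$. Since successor sets can only grow, the resulting point has a profile
$(t',I\cup\{c\},J)$. The other half is symmetric. For (P2), axiom (N4) with
$p=x_I$ and $q=x_J$ gives a profile $(t,I',J')\in G$ with $I'\sse I$ and
$J'\sse J$, and we then apply (P3) repeatedly.

The first three conjuncts of the description of this chart clearly hold at $w$.
For $I\sse U$, the formula $\theta_\Box(x_I)$ holds at $w$ iff some
$(t,I',J')\in G$ has $I'\sse I$ and $J'\cap I=\emptyset$. By (P1), this means that
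$I\in F(G)$. So the whole description holds at $w$.
\end{proof}

\begin{lem}\label{lem:up}
Let $\tup{S,R,A,\Box}$ be a general frame with algebra $\algA$. There are a
Kripke frame for $\logN$, finite if $S$ is finite, and a subalgebra $\algC$ of its
powerset algebra, such that $\algC^\tau=\algA$, and such that $\delta\land\chi$ is
satisfiable in $\algC$ if $\chi^*$ is satisfiable in $\algA$. If
$A=\mathcal P(S)$, then $\algC$ can be taken to be the whole powerset algebra.
\end{lem}

\begin{proof}
Fix a valuation in $\algA$, one which satisfies $\chi^*$ if there is any, and
identify formulas with their values. For $w\in S$, let $t_w$ be the type with
$w\in x_{t_w}$. For $X\sse S$, let $\mathrm{tp}(X)=\{t_v\mid v\in X\}$.

\emph{Step 1: The points.}
We assign a pattern $(U_w,G_w)$ to each $w\in S$. If $w\in\mathit{Ch}$, we take it
from the first chart, in some fixed order, whose description holds at $w$.
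Otherwise we let $U_w=\mathrm{tp}(R[w])$, and let $G_w$ consist of all
$(\emptyset,I,J)$ such that $I\cup J=U_w$ and either $I\cap J\ne\emptyset$ or
$w\in\Box x_I$. This is also a pattern. In both cases,
\begin{equation}\label{eq:pattern}
U_w=\mathrm{tp}(R[w])\qquad\text{and}\qquad
F(G_w)=\{I\sse U_w\mid w\in\Box x_I\}.
\end{equation}
The set of states which receive a given pattern belongs to $A$.

Call a pair $(P,Q)$ \emph{admissible at $w$} if $P\cup Q=R[w]$ and either
$P\cap Q\ne\emptyset$, or $P=X\cap R[w]$ for some $X\in A$ with $w\in\Box X$. A
\emph{new point} is a tuple $(w,P,Q,t)$ such that $(P,Q)$ is admissible at $w$
and its \emph{profile} $(t,\mathrm{tp}(P),\mathrm{tp}(Q))$ lies in $G_w$. We need
two facts.
\begin{enumerate}[(a)]
\item Every $(t,I,J)\in G_w$ is the profile of the new point
$(w,\,x_I\cap R[w],\,x_J\cap R[w],\,t)$.
\item Every pair $(P,Q)$ admissible at $w$ occurs in some new point $(w,P,Q,t)$.
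\end{enumerate}
Fact (a) follows from \eqref{eq:pattern}. For (b), use (P2) if $\mathrm{tp}(P)$
and $\mathrm{tp}(Q)$ intersect. If they do not, then $P$ and $Q$ are disjoint and
$P=x_I\cap R[w]$ for $I=\mathrm{tp}(P)$. Hence $w\in\Box x_I$, and so
$I\in F(G_w)$.

\emph{Step 2: The frame.}
Its points are the elements of $S$, where $\delta$ holds, and the new points. The
$\sim$-class of $w$ consists of $w$ and all new points $(w,P,Q,t)$. The sets of
$\ni$- and $\nni$-successors are $P$ and $Q$ at such a point, and are both $R[w]$
at $w$. There is a $\sse$-step from $(w,P,Q,t)$ to $(w,P',Q',t')$ iff $P\sse P'$,
$Q\sse Q'$ and $t\rightsquigarrow t'$, and there are no other $\sse$-steps.

The axioms (N1)--(N3) are valid by construction, and (N4) is valid by (b). For
(N5), consider a new point $(w,P,Q,t)$ and any $v\in R[w]$. The pair
$(P\cup\{v\},Q)$ either equals $(P,Q)$ or overlaps in $v$, so it is admissible.
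By (P3), it occurs in a $\sse$-successor of the given point. Choosing $v$ in
$p\land r$ verifies the first axiom in (N5), and the second is symmetric.

For $X\in A$ and $w\in S$, the formula $\theta_\Box(X)$ holds at $w$ iff the pair
$(R[w]\cap X,\,R[w]\setminus X)$ occurs in a new point over $w$. By (b), this
happens iff $w\in\Box X$. So $\tau$ defines the original operations on $A$.

\emph{Step 3: The algebra.}
If $A=\mathcal P(S)$, let $\algC$ be the powerset algebra. In general, let $A_0$
range over the finite Boolean subalgebras of $A$ which contain all $x_c$. A set
$Y$ of points is \emph{determined by $A_0$} if
\begin{itemize}
\item membership of $w\in S$ in $Y$ depends only on the atom of $A_0$ containing
$w$, and
\item membership of $(w,P,Q,t)$ in $Y$ depends only on that atom, on $t$, and on
which atoms of $A_0$ meet $P$ and which meet $Q$.
\end{itemize}
This property persists when $A_0$ is enlarged. So the sets determined by some
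$A_0$ form a Boolean algebra $\algC$. Its members contained in $S$ are exactly
those of $A$. We must show that $\algC$ is closed under the four diamonds.

Let $Y$ be determined by $A_0$. Choose a finite $A_1\supseteq A_0$ which contains
$\supp X$ and $\Box X$ for all $X\in A_0$, and contains, for each pattern, the set
of states receiving it. Clearly $\dm\ni Y$ and $\dm\nni Y$ are determined by
$A_1$. For the other two diamonds, consider a new point $u=(w,P,Q,t)$. Let $X$
and $X'$ be the least members of $A_0$ containing $P$ and $Q$, and put
\[
\bar u=(w,\,X\cap R[w],\,X'\cap R[w],\,t).
\]
The two sets in $\bar u$ either overlap or equal $P$ and $Q$. They also meet the
same atoms of $A_0$ as $P$ and $Q$ do. So $\bar u$ is a new point, and it lies in
$Y$ iff $u$ does. Every $\sse$-predecessor of $u$ is one of $\bar u$. Hence, among
the new points, only those of the form $(w,X\cap R[w],X'\cap R[w],t)$ with
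$X,X'\in A_0$ are needed as witnesses for $\dm\sim Y$ and $\dm\sse Y$. Whether
such a tuple is a new point, and whether it lies in $Y$, depends only on $X$,
$X'$, $t$ and the $A_1$-atom of $w$. If it is a new point, it is a
$\sse$-successor of $(w,P',Q',t')$ iff $P'\sse X$, $Q'\sse X'$ and
$t'\rightsquigarrow t$. So $\dm\sim Y$ and $\dm\sse Y$ are determined by $A_1$.
By Step 2, $\algC^\tau=\algA$.

\emph{Step 4: Truth.}
Let the type of $w\in S$ be $t_w$, and let the type of $(w,P,Q,t)$ be $t$. Make a
variable true at a point iff it belongs to the type of that point. This is a
valuation in $\algC$. We claim that if $w\in\supp^{\le k}\mathit{Ch}$, and
$\bx\ni,\bx\nni$ are nested at most $k$ deep in $\psi\in\Sigma$, then $\psi$ holds
at a point of the class of $w$ iff it belongs to the type of that point.

The proof is by induction on $\psi$, using that $(t_w,U_w,G_w)$ is a chart. The
Boolean cases and the case of $\delta$ follow from (C1). The cases of $\bx\ni$ and
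$\bx\nni$ follow from (C2), since $R[w]\sse\supp^{\le k-1}\mathit{Ch}$. The case
of $\bx\sim$ follows from (C3) and (a). For $\bx\sse$, let $u$ be a new point with
profile $g$. The profiles of the $\sse$-successors of $u$ are exactly the
$g'\in G_w$ with $g\rightsquigarrow g'$, because the point which (a) provides for
such a $g'$ is a $\sse$-successor of $u$. So (C4) applies.

In particular, $\delta\land\chi$ holds at every $w$ which satisfies $\chi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Lemma~\ref{lem:up}, every $L$-algebra is isomorphic to $\algC^\tau$ for some
$\simu L$-algebra $\algC$. So $\tau$ interprets $L$ in $\simu L$.

If $\Gamma$ axiomatises $L$, then the formulas $\delta\ra\tau\varphi$ with
$\varphi\in\Gamma$ axiomatise $\simu L$ over $\logN$. Conversely, if $\simu L$ is
finitely axiomatisable, then $\simu L=\simu{L_0}$ for a finitely axiomatisable
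supported $L_0\sse L$. Since $\tau$ interprets both $L$ and $L_0$ in this logic,
$L=L_0$. This proves (1).

The implications from right to left in (2)--(4) follow from interpretability.
Indeed, $\algC^\tau$ is finite if $\algC$ is, and it comes from a frame if $\algC$
comes from a Kripke frame. For the other implications, note that by (N1) a formula
$\psi$ is satisfiable in an $\logN$-algebra iff $\delta\land\dm\sim\psi$ is. So by
Lemmas~\ref{lem:down} and~\ref{lem:up},
\[
\psi\text{ is $\simu L$-consistent}\quad\text{iff}\quad
(\dm\sim\psi)^*\text{ is $L$-consistent}.
\]
This gives (2). If $(\dm\sim\psi)^*$ is satisfiable in a frame for $L$, then
Lemma~\ref{lem:up} provides a Kripke frame for $\simu L$ in which $\psi$ is
satisfiable, and the latter frame is finite if the former is. This gives (3) and
(4).
\end{proof}

\subsection{Characterisation theorem}

We can now describe the fragments of decidable normal logics without reference to
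translations.

\begin{thm}\label{thm:char}
For a logic $L$ in any signature, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $L$ is interpretable in a decidable normal logic;
\item $L$ is interpretable in a decidable logic with a support;
\item $L$ has a decidable conservative extension by one unary operator which is a
support for that extension.
\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (3) implies (2). So let $\tau$ interpret $L$ in a decidable logic
$\Lambda$ with a support $\supp$.

For (3), let $d$ bound the depths of the formulas $\theta_O$. Expand each
$\algC^\tau$, where $\algC$ is a $\Lambda$-algebra, by the operation
$a\mapsto\delta\land\supp^{\le d}(\delta\ra a)$. This is a support by
Lemma~\ref{lem:local}. The logic of the expanded algebras is conservative over
$L$. It is interpretable in $\Lambda$, and hence decidable.

For (1), Proposition~\ref{prop:flat} interprets $\Lambda$ in the decidable
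unimodal logic $\Lambda^\flat$, which has a support. Adding a symbol for this
support gives a decidable supported logic, and Theorem~\ref{thm:transfer}
applies.
\end{proof}

One support is always available, namely the universal modality. For a unimodal
logic $L$, write $\varphi\vdash_L\psi$ if $\varphi=1$ implies $\psi=1$ under every
valuation in every $L$-algebra. This is the \emph{global consequence} relation of
$L$. We say that $L$ is \emph{globally complete} if every failure of
$\varphi\vdash_L\psi$ is witnessed in a neighbourhood frame for $L$. It has the
\emph{global finite model property} if the frame can be chosen finite.

\begin{cor}\label{cor:global}
There is a simulation $L\mapsto L'$ of all unimodal logics which preserves finite
axiomatisability and has the following properties:
\begin{enumerate}[\upshape(1)]
\item $L'$ is decidable iff $\vdash_L$ is decidable;
\item if $L$ has the global finite model property, then $L'$ has the finite model
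property;
\item if $L$ is globally complete, then $L'$ is Kripke complete.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L^u$ be the least supported logic containing $L$ and the $\mathbf{S5}$ axioms
for $\supp$, and put $L'=\simu{(L^u)}$. We argue as Goranko and Passy \cite{GP92}
do for normal logics.

Call $\supp$ \emph{universal} in an algebra if $\supp1=1$ and $\supp a=0$ for all
$a\ne1$. Let $\mathfrak u$ be an ultrafilter of an $L^u$-algebra. The filter
$\{a\mid\supp a\in\mathfrak u\}$ is contained in $\mathfrak u$ and closed under
$\supp$. Since $\supp$ is a support, this filter defines a congruence. By the
$\mathbf{S5}$ axioms, $\supp$ is universal in the quotient. So $L^u$ is the logic
of all $L$-algebras expanded with a universal $\supp$. In particular, it is
conservative over $L$, and $\varphi\vdash_L\psi$ iff
$\supp\varphi\ra\psi\in L^u$.

By trying all truth values for its subformulas of the form $\supp\psi$, we reduce
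the $L^u$-consistency of a formula to the solvability, in some $L$-algebra, of one
of finitely many systems
\[
\varphi=1,\qquad\psi_1\ne1,\ \dots,\ \psi_n\ne1 .
\]
Taking products shows that such a system is solvable iff
$\varphi\nvdash_L\psi_i$ for all $i$. Finite products of finite algebras are
finite, and products of powerset algebras are powerset algebras. So $L^u$ is
decidable, has the finite model property, or is complete, whenever $L$ has the
corresponding global property. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

\begin{exa}
Let $L$ be axiomatised by finitely many formulas without nested boxes. The
construction of Lewis \cite{Lew74} gives the global finite model property. Indeed,
take a finite Boolean subalgebra $A_0$ of an $L$-algebra which contains the values
of the relevant subformulas, and a Boolean retraction $f$ onto $A_0$. The
operation $a\mapsto f(\Box a)$ on $A_0$ validates the axioms and preserves those
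values. So every such $L$ is a fragment of a finitely axiomatisable normal logic
with the finite model property.
\end{exa}

\section{Conclusion and related work}

Normal modal logics can simulate all classical ones, but they cannot always do so
while keeping decidability, or while keeping completeness together with a
recursive axiomatisation. An interpretation in a normal logic supplies a support,
and Theorem~\ref{thm:main} shows that this alone can destroy these properties.
Theorem~\ref{thm:transfer} shows that once a support is present, nothing further
is lost.

It has long been known that adding the universal modality can make a decidable
normal logic undecidable \cite{Hem96}, and that a decidable normal logic can have
an undecidable admissibility problem \cite{Cha92}. Those logics are of course
interpretable in decidable normal logics, namely in themselves. What is new in
$\logW$ is that undecidability arises for every support and in every conservative
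extension. A related failure of locality is that classical modal logics need not
have a local deduction theorem \cite{Kra23}. The closest predecessor of
Theorem~\ref{thm:transfer} is the work of Goguadze, Piazza and Venema
\cite{GPV03}, who also use intermediate points, and who transfer finite
axiomatisability, completeness and the finite model property, among other
properties. Their operators are normal in each argument, whereas ours are
arbitrary.

Two questions remain. Craig interpolation holds for the least classical modal
logic \cite{HKP09}, and we do not know whether it passes from a supported logic
$L$ to $\simu L$. Also, our reduction $\chi\mapsto\chi^*$ is far from polynomial.
It would be useful to know whether some simulation of supported logics preserves
computational complexity as well.

\end{document}
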